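\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Pu}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{On Poizat and Li\'enard equations of arbitrary order}
\author{Claude}
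\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we determine the rational functions $f$ for which the equation $z^{(n)}=f(z)z'$, $z'\ne0$, is strongly minimal, and we find all algebraic relations between solutions of the strongly minimal equations. The case $n=2$ is due to Freitag, Jaoui, Marker and Nagloo. We also treat the equations of Li\'enard type $z^{(n)}=f(z)z'+g(z)$. As an example, $zz^{(n)}=z'+z$ is strongly minimal for every $n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper takes up three related questions about the equations
\begin{equation}\tag{$\star$}\label{eq}
z^{(n)}=f(z)z'+g(z),\qquad n\ge2,\quad f,g\in\C(z).
\end{equation}
For $n=2$ these are the equations of Li\'enard. If in addition $g=0$, they are the equations of Poizat.

\subsection{Strong minimality}
An equation of order $n$ is strongly minimal when each of its solutions generates an extension of transcendence degree $0$ or $n$ over every differential field. Poizat \cite{Poizat} proved this for $zz''=z'$, $z'\neq0$, and Brestovski \cite{Bre} extended his computation to other equations of order two. Call a rational function \emph{exact} if it has a rational antiderivative. Freitag, Jaoui, Marker and Nagloo \cite[Theorem 3.1]{FJMN} showed that $z''=f(z)z'$, $z'\ne0$, is strongly minimal precisely when $f$ is not exact. Their method has since been applied to Lotka--Volterra systems \cite{DN}.

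In arbitrary order, the results known to us concern generic equations. DeVilbiss and Freitag \cite{DF} take differentially independent coefficients. Jaoui \cite{Jaoui} takes constant coefficients outside a countable union of proper subvarieties. Neither theorem decides a given equation with rational coefficients.

We extend the criterion of \cite{FJMN} to all orders. Say that $f$ is \emph{$n$-admissible} if $f$ is not exact and, when $n$ is odd, $(z-b)f$ is not exact for any $b\in\C$.

\begin{thmA}
Let $n\ge2$ and $f\in\C(z)$. The set defined by
\[z^{(n)}=f(z)z',\qquad z'\ne0,\]
is strongly minimal if and only if $f$ is $n$-admissible.
\end{thmA}

Thus $zz^{(n)}=z'$, $z'\neq0$, is strongly minimal exactly when $n$ is even. A function with nonzero residues at two points of $\C$ and only simple poles is $n$-admissible for all $n$.

\subsection{Equations of Li\'enard type}
For $n=2$, a specialization argument in \cite[Section 4]{FJMN} gives orthogonality to the constants of the generic type when $g$ is a generic member of a suitable family. We obtain minimality for individual $g$, in all orders.

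\begin{thmB}
\begin{enumerate}
\item Let $n\ge2$, and let $g$ be regular at some point of $\C$ where $f$ has a nonzero residue. Then \eqref{eq} is strongly minimal after the removal of at most one curve $z'=u(z)$, $u\in\C(z)$, with exactly one exception: $n$ is odd and, for some $b\in\C$, $(z-b)f$ is exact and $(z-b)g$ is constant.
\item Let $n\ge3$. The generic type of \eqref{eq} is minimal for every $g\in\C(z)$ if and only if $f$ is $n$-admissible.
\end{enumerate}
\end{thmB}

Part (2) is false for $n=2$; see Example \ref{counter}.

\subsection{Algebraic relations between solutions}
The classification of relations in \cite[Theorem 6.1]{FJMN} also extends to all orders.

\begin{thmC}
For $i=1,\dots,m$, let $n_i\ge2$, let $f_i$ be $n_i$-admissible, and let $z_i$ be a nonconstant solution of $z^{(n_i)}=f_i(z)z'$. The elements $z_i^{(l)}$, $0\le l<n_i$, are algebraically independent over $\C$ unless, for some $i\ne j$, we have $n_i=n_j$ and $z_j=az_i+b$ with $a\in\C^*$, $b\in\C$. In that case $f_j(az+b)=f_i(z)$.
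\end{thmC}

\subsection{Organization of the paper}
Section \ref{prelim} collects background. Section \ref{sm} proves Theorems A and B(1), Section \ref{lie} proves Theorem B(2), and Section \ref{rel} proves Theorem C. Section \ref{obs} describes what remains open.

The residue argument of \cite{FJMN} excludes differential subvarieties of order one. To exclude those of higher order, we rescale time so that \eqref{eq} becomes a perturbation of $z^{(n)}=0$. A subvariety then degenerates to a variety of polynomials $p$. Each solution of $p=a$, for $a$ a pole of $f$, yields by a residue computation a tangent vector to that variety, and there turn out to be too many such vectors.

Looking for logarithms in a rescaled equation is the idea of Painlev\'e's $\alpha$-method. Degeneration by weights is familiar from Umemura's work on irreducibility \cite{Ume}. The use of invariant forms to study relations follows Rosenlicht \cite{Ros} and \cite[Section 5]{FJMN}.

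\section{Preliminaries}\label{prelim}

Throughout, $d=n-1$. We work in a sufficiently saturated differentially closed field with derivation $\delta$, and all differential fields contain $\C$ among their constants. Solutions of \eqref{eq} are required to avoid the poles of $f$ and $g$.

\subsection{Model theory}
The \emph{order} of $z$ over $K$ is $\trdeg_KK\gen z$. All solutions of order $n$ over $K$ have the same type over $K$, the generic type. So a definable set of solutions containing the generic ones is strongly minimal if and only if its members have order $0$ or $n$ over every $K$. The generic type is \emph{minimal} if this holds for the solutions of order $n$ over $\C$.

\begin{fact}[{\cite[Fact 5.7, Proposition 5.8]{CFN}}]\label{triv}
Strongly minimal sets of order $>1$ defined over $\C$ are geometrically trivial. Consequently, if $z_1,\dots,z_m$ are nonalgebraic elements of such sets and the fields $\C\gen{z_i}$ are not algebraically independent over $\C$, then two of these fields have the same algebraic closure.
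\end{fact}

\begin{fact}[{\cite[Theorem 1.3]{JM}, as stated in the introduction of \cite{Jaoui}}]\label{factor}
Let $z$ be a generic solution of a vector field on an irreducible complex variety $X$ of positive dimension, and suppose that its type is not minimal. Then either $\C\gen z^{\alg}$ has a differential subfield $M$ with $0<\trdeg_\C M<\dim X$, or $X$ admits a dominant rational map to an abelian variety of dimension at least two.
\end{fact}

For \eqref{eq} the variety $X$ is rational, so the second alternative does not occur.

\subsection{Valuations and Puiseux series}
If $k$ is algebraically closed of characteristic zero, so is the field $k\Pu\lambda$ of Puiseux series. An element of a valued field is \emph{integral} if its valuation is $\ge0$, and a bar denotes its reduction. We use two standard remarks.

\smallskip
(P1) Let $v$ be a valuation on a field $\LL$, trivial on a subfield $K$, with $v(\lambda)=1$. Let $y$ be a finite tuple of integral elements whose reductions are algebraically independent over $K$, and suppose that $\LL$ is algebraic over $K(y,\lambda)$. By the conjugacy of extensions of a valuation, any embedding of the valued field $K(y,\lambda)$ in $K(y)^{\alg}\Pu\lambda$ extends to the valued field $\LL$.

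Now let $D$ be a derivation of $\LL$ which is $0$ or $\lambda\delta$ on $K$, with $Dy$ and $D\lambda/\lambda$ integral. The chain rule for Puiseux series gives $v(Dx)\ge v(x)$ for all $x$. Hence $D$ induces a $K$-derivation $\bar D$ of the residue field.

\smallskip
(P2) Let $k_0$ be algebraically closed and $\alpha\in k_0$. Fix an embedding of $k_0(t)^{\alg}$ in $k_0\Pu{t-\alpha}$, and let $\Res_\alpha$ be the coefficient of $(t-\alpha)^{-1}$. It vanishes on derivatives with respect to $t$. We apply it termwise to series in $\lambda$.

For a rational function of $t$ over $k_0\Pu\lambda$, expanded in $k_0(t)\Pu\lambda$, the result is the sum of the ordinary residues at the integral poles that reduce to $\alpha$. On $k_0(t)$, the map $\Res_\alpha$ commutes with derivations of $k_0$, extended so as to kill $t$. Both statements follow from partial fractions.

\begin{lem}\label{infty}
Let $F(y_1,\dots,y_N)$ have transcendence degree $r$ over $F$, and let $w_1,\dots,w_N$ be positive integers. There is a valuation $v$ on $F(y,\lambda)$, trivial on $F$ and with $v(\lambda)=1$, such that the $\lambda^{w_i}y_i$ are integral and their reductions have transcendence degree $r$ over $F$. If $x\in F[y]$ is integral for all such valuations, then $x$ is algebraic over $F$.
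\end{lem}

We call these the \emph{valuations at infinity}.

\begin{proof}
The ring $R=F[\lambda,\lambda^{w_1}y_1,\dots,\lambda^{w_N}y_N]\subset F(y)[\lambda]$ has dimension $r+1$, and $\lambda$ is not a unit in it. The height one primes of its normalization that contain $\lambda$ give valuations as required. An element $x\in F[y]\subset R[1/\lambda]$ which is integral for all of them lies in the normalization. Setting $\lambda=0$ in a monic equation for $x$ over $R$ gives a monic equation over $F$.
\end{proof}

\subsection{Apolarity}
On polynomials of degree at most $d$ in a variable $s$, the classical pairing
\[\gen{P,R}=\frac1{d!}\sum_{j=0}^d(-1)^jP^{(j)}R^{(d-j)}\]
is independent of $s$ and nondegenerate. It is symmetric for even $d$, alternating for odd $d$, and satisfies $\gen{P,(s-t)^d}=P(t)$. If $q$ has $d$ distinct roots $\beta$, the polynomials $(s-\beta)^d$ are linearly independent, so they form a basis of $q^\perp$.

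For even $d$ we also use the differential polynomial
\begin{equation}\label{Q}
Q(y)=\frac12\sum_{j=0}^d(-1)^jy^{(j)}y^{(d-j)},\qquad\text{which satisfies}\quad Q(y)'=y\,y^{(n)}.
\end{equation}

\section{Strong minimality}\label{sm}

The following is the precise form of Theorem B(1).

\begin{thm}\label{main}
Suppose that $g$ is regular at some point of $\C$ where $f$ has a nonzero residue. Exactly one of the following holds.
\begin{enumerate}
\item For some $u\in\C(z)$, the solutions of \eqref{eq} with $z'\ne u(z)$ form a strongly minimal set.
\item The order $n$ is odd and, for some $b\in\C$, $(z-b)f$ is exact and $(z-b)g$ is constant.
\end{enumerate}
If $g=0$, one can take $u=0$ in (1). In case (2) the generic type is not minimal.
\end{thm}

After a translation, we assume from now on that $f$ has a nonzero residue at $0$. We write its polar part there as
\[f_0=\gamma_0z^{-1}+\gamma_1z^{-2}+\cdots,\qquad\gamma_0\ne0,\]
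and put $b=\gamma_1/\gamma_0$, so that $\Res_0(z-b)f=0$. We assume that $g$ is regular at $0$ only where we say so. The differential field $K$ is algebraically closed, which does not affect orders.

\subsection{Solutions of order one}
This case adapts the proof of \cite[Theorem 3.1]{FJMN}.

\begin{prop}\label{one}
Let $g$ be regular at $0$. There is a series $u_*\in z\C[[z]]$, equal to $0$ if $g=0$, with the following property. If a solution $z$ has order one over some $K$, then $u_*$ is rational and $z'=u_*(z)$.
\end{prop}

\begin{proof}
Let $v$ be the valuation of $K\Pu z$. For $u$ in this field put $\delta_u=\partial_K+u\partial_z$, where $\partial_K$ applies $\delta$ to the coefficients. Embed $K(z)^{\alg}$ in $K\Pu z$ and let $u=z'$, so that $\delta=\delta_u$.

Suppose that $v(u)<1$. Write $f=\gamma_0/z+\partial_zF$ with $F\in\C((z))$, and put $y=z^{(d)}-F$. Then $\delta_uy=\gamma_0u/z+g$ has valuation $v(u)-1<0$. But if $v(y)<0$, then $v(\delta_uy)=v(y)+v(u)-1$, and if $v(y)\ge0$, then $v(\delta_uy)>v(u)-1$. Both are impossible.

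So $v(u)\geq1$, and $u$ is a fixed point of the map $\Psi(u)=(\delta_u^du-g)/f$ of the set $\{v\ge1\}$ to itself. For $u$ in this set, $\delta_u$ does not lower valuations. The identity
\[\delta_{u_1}y_1-\delta_{u_2}y_2=\delta_{u_1}(y_1-y_2)+(u_1-u_2)\partial_zy_2\]
gives $v(\delta_{u_1}^du_1-\delta_{u_2}^du_2)\ge v(u_1-u_2)$ by induction. Since $v(f)\le-1$, the map $\Psi$ is a strict contraction. Its only fixed point is therefore the series $u_*\in z\C[[z]]$ obtained by iteration from $0$.

This holds for every embedding of $K(z)^{\alg}$, so $z'$ has no other conjugates over $K(z)$. Hence $z'=u_*\in K(z)\cap\C[[z]]\subset\C(z)$.
\end{proof}

\subsection{Expansion at infinity}\label{exp}
Let $z$ be a solution of order $r\ge2$ over $K$, and let $L=K\gen z$. Then $z$ and $z'$ are algebraically independent over $K$.

Let $v$ be any valuation at infinity for $z',\dots,z^{(d)}$ over $K(z)$, with weights $1,\dots,d$. Extend it to $L(\lambda,t)$ so that the new variable $t$ is integral with transcendental reduction, and then to the algebraic closure $\LL$ of that field. Put
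\[P(s)=\sum_{j=0}^dz^{(j)}\frac{\lambda^j(s-t)^j}{j!}=\sum_{i=0}^dc_is^i,\qquad
\varepsilon=\frac{\lambda^d}{d!},\qquad h=\lambda f(z)z'+\lambda g(z).\]
The $c_i$ and $h$ are integral, and the reductions of $c_0,\dots,c_d,t$ have transcendence degree $r+1$ over $K$. Note that $z=P(t)$ and $\lambda z'=P'(t)$. For even $d$,
\begin{equation}\label{PQ}
\gen{P-b,P-b}=2\varepsilon\,Q(z-b).
\end{equation}

We define three derivations of $\LL$:
\begin{itemize}
\item $\Delta$ equals $\lambda\delta$ on $L$, with $\Delta\lambda=0$ and $\Delta t=1$;
\item $T$ kills $L$ and $\lambda$, with $Tt=1$;
\item $E$ kills $L$, with $E\lambda=\lambda$ and $Et=-t$.
\end{itemize}
Acting on the coefficients of $P$, they give
\begin{equation}\label{three}
\Delta P=\varepsilon h\,(s-t)^d,\qquad TP=-P',\qquad EP=sP'.
\end{equation}
So (P1) applies to all three. Let $p=\bar P$. Since $\bar\Delta$ kills the coefficients of $p$ but not $\bar t$, these coefficients have transcendence degree exactly $r$ over $K$. In particular $p$ is not constant.

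Choose a transcendence basis $(\bar c_i)_{i\in S}$ among them. Put $k_0=K(c_i:i\in S)^{\alg}$ and $k=k_0(t)^{\alg}$, and let $\partial_i$ $(i\in S)$ and $\partial_t$ be the partial derivatives of $k$ over $K$.

By (P1) we may embed $\LL$ in $k\Pu\lambda$ so that $\lambda$, $t$ and the $c_i$ $(i\in S)$ are fixed, while $x\in K$ goes to its Taylor series $\sum_mx^{(m)}(\lambda t)^m/m!$. Write $(s-t)^d=\sum_i\ell_i(t)s^i$. In this embedding
\begin{equation}\label{Delta}
\Delta=\partial_t+\varepsilon h\,\zeta,\qquad\text{where}\quad\zeta=\sum_{i\in S}\ell_i(t)\partial_i,
\end{equation}
because the two sides agree on the image of $K$, on $\lambda$, on $t$ and on the $c_i$ with $i\in S$. Hence
\begin{equation}\label{dtP}
\partial_tP=\varepsilon h\,\big((s-t)^d-\zeta P\big).
\end{equation}

We write $\equiv$ for congruence modulo $\lambda^d$. By \eqref{dtP}, the terms of $P$ of valuation less than $d$ do not depend on $t$. Their sum is a polynomial $\fp\in k_0\Pu\lambda[s]$ with $P\equiv\fp$. For $\alpha\in k_0$ define
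\[\Xi_\alpha=\Res_\alpha\Big[(s-t)^d\big(f(\fp(t))\fp'(t)+\lambda g(\fp(t))\big)\Big]=\sum_i\Xi_{\alpha,i}s^i,\]
whose reduction is
\[\xi_\alpha=\Res_\alpha\big[(s-t)^df(p(t))p'(t)\big].\]
Let $\T=\{Dp:D\in\operatorname{Der}(k_0/K)\}$. This is the tangent space at $p$ to the locus of $p$ over $K$. It has the basis $(\partial_ip)_{i\in S}$, and it contains $p'$ and $sp'$ by \eqref{three}.

\begin{lem}\label{key}
We have $\Xi_\alpha\equiv\sum_{i\in S}\Xi_{\alpha,i}\,\partial_i\fp$. In particular $\xi_\alpha\in\T$.
\end{lem}

\begin{proof}
Apply $\Res_\alpha$ to \eqref{dtP}. The left side gives $0$. Divide by $\varepsilon$, and use $h\equiv f(\fp(t))\fp'(t)+\lambda g(\fp(t))$ and $\zeta P\equiv\sum_{i\in S}\ell_i(t)\partial_i\fp$.
\end{proof}

Let $a\in\C$, and let $\alpha$ be a root of $p-a$ of multiplicity $m$. Changing variables in the residue gives, for any $b'\in k_0$,
\begin{equation}\label{res}
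\gen{1,\xi_\alpha}=m\Res_af,\qquad\gen{p-b',\xi_\alpha}=m\Res_a(z-b')f.
\end{equation}
The first number is the coefficient of $s^d$ in $\xi_\alpha$. Members of $\T$ have degree at most $\deg p$, so taking $a=0$ shows that $\deg p=d$.

\subsection{Solutions of intermediate order}

\begin{prop}\label{mid}
Suppose that some solution has order $r$ over $K$, with $2\le r\le d$. Then $n$ is odd and $(z-b)f$ is exact. If $g$ is regular at $0$, then moreover $(z-b)g$ is constant.
\end{prop}

\begin{proof}
We use the notation of Section \ref{exp}, for an arbitrary valuation at infinity $v$.

\smallskip
\emph{Step 1. If $r\ge3$, then $r=d$ is even and the $d$ vectors $\xi_\alpha$ attached to the roots of $p$ form a basis of $\T$.}

We degenerate a second time. Apply Lemma \ref{infty} and (P1) to the coefficients of $p$ over $K$, with weights $1$ and a new variable $\mu$. This gives a $K$-embedding of $k_0$ in a field $k_1\Pu\mu$ in which $\mu p$ is integral, with reduction $q\in k_1[s]$. Here $k_1$ is algebraic over $K(q_i:i\in S')$, where the $q_i$ are $r$ algebraically independent coefficients of $q$, equal to the corresponding coefficients of $\mu p$.

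Let $\T_1=\{Dq:D\in\operatorname{Der}(k_1/K)\}$. The polynomials $\partial(\mu p)/\partial q_i$ form a basis of $\T\otimes k_1\Pu\mu$, and their coefficients indexed by $S'$ form the identity matrix. So integral elements of that space reduce into $\T_1$.

Let $\beta$ be a root of $q$ of multiplicity $m$. The function $f_0(p)p'$ is integral with reduction $\gamma_0q'/q$. By (P2), the sum of the $\xi_\alpha$ over the distinct roots $\alpha$ of $p$ that reduce to $\beta$ has reduction $m\gamma_0(s-\beta)^d$. Thus $(s-\beta)^d\in\T_1$.

Since $r\ge3$, the polynomial $q$ has at least two distinct roots. Members of $\T_1$ have degree at most $\deg q$ and vanish at every multiple root of $q$. It follows that $q$ has degree $d$ and simple roots. Hence $\T_1\supseteq q^\perp$, which forces $r=d$ and $\T_1=q^\perp$. Each $\beta$ is then the reduction of exactly one root $\alpha$ of $p$. The $d$ vectors $\xi_\alpha$ are independent because their reductions are, so they form a basis of $\T$.

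Suppose that $d$ is odd. Differentiating $\gen{q,\partial q/\partial q_i}=0$ with respect to $q_j$ and antisymmetrizing shows that $\T_1$ is isotropic for a nondegenerate alternating form. Then $d\le(d+1)/2$, which is false. So $d$ is even.

\smallskip
\emph{Step 2. If $r=2$, then $d=2$.}

Assume that $r=2$ and that either $d\ge3$ or $g$ is regular at $0$. (The case $d=2$ of the computation is needed in Step 4.) Put $\rho=\Res_0g$ and $\kappa=\rho/((d-1)\gamma_0)$, and write
\[P=b+Ax^d+\lambda\kappa x+\sum_{i=2}^dB_ix^{d-i},\qquad x=s-\sigma.\]
As $\deg p=d$, the element $A$ is a unit, and $\sigma$ and the $B_i$ are integral. We claim that
\begin{equation}\label{Bzero}
B_i\equiv0\qquad(2\le i\le d).
\end{equation}

By \eqref{three},
\[TA=0,\quad T\sigma=1,\quad TB_i=0,\qquad EA=dA,\quad E\sigma=-\sigma,\quad EB_i=(d-i)B_i.\]
So $\bar A$ and $\bar\sigma$ form a transcendence basis of $k_0$ over $K$. On $k_0$ we have $\bar T=\partial_{\bar\sigma}$ and $\bar E=d\bar A\partial_{\bar A}-\bar\sigma\partial_{\bar\sigma}$.

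Let $\Xi=\sum_i\Xi_is^i$ be the sum of the $\Xi_\alpha$ over the distinct roots of $p$, and let $X=\sum_{i\in S}\Xi_i\partial_i$. By Lemma \ref{key}, $XP\equiv\Xi$.

In computing $\Xi$ we may replace $f$ and $g$ by their polar parts at $0$. By (P2), $\Xi$ is then the sum of all finite residues of a rational function of $t$, that is, its coefficient of $t^{-1}$ at infinity. As $z\to\infty$, these polar parts are $\gamma_0/(z-b)+O(z^{-3})$ and $\rho/z+O(z^{-2})$. The error terms contribute nothing, since $d\ge2$. Let $\pi_i$ be the $i$-th power sum of the roots of $P-b$, regarded as a polynomial in $x$. We obtain
\[XP\equiv\gamma_0\sum_{i=0}^d(-1)^i\binom di\pi_i\,x^{d-i}+(-1)^{d-1}\frac{d\rho\lambda}A\,x .\]
Since $\pi_0=d$ and $\pi_1=0$, this gives $XA\equiv d\gamma_0$ and $X\sigma\equiv0$. Thus $\bar X=d\gamma_0\partial_{\bar A}$ on $k_0$.

Suppose that $i$ is the least index for which \eqref{Bzero} fails. Newton's identities and $\pi_1=0$ give $\pi_i\equiv-iB_i/A$, with $B_i$ replaced by $B_i+\lambda\kappa$ if $i=d-1$. By the choice of $\kappa$, the terms in $\kappa$ and $\rho$ cancel. In all cases, therefore,
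\[XB_i\equiv(-1)^{i-1}\binom{d-1}{i-1}\frac{d\gamma_0}{A}\,B_i.\]
Let $e=v(B_i)$, so that $0\le e<d$. The leading coefficient $B$ of $B_i$ lies in $k_0^*$, and $\bar TB=0$, $\bar EB=(d-i-e)B$. Computing $\bar A\,\partial_{\bar A}B/B$ in two ways, we find
\[\frac{d-i-e}{d}=(-1)^{i-1}\binom{d-1}{i-1}.\]
The left side lies strictly between $-1$ and $1$, and the right side is a nonzero integer. This proves \eqref{Bzero}.

Now let $d\ge3$, and put
\[R=d(z-b)z''-(d-1)(z'-\kappa)\big(z'+(d-1)\kappa\big).\]
Substituting $P\equiv b+Ax^d+\lambda\kappa x$ in $z=P(t)$, $\lambda z'=P'(t)$ and $\lambda^2z''=P''(t)$ gives $\lambda^2R\equiv0$. So $v(R)>0$ for every valuation at infinity. By Lemma \ref{infty}, $R$ is algebraic over $K(z)$. As $v$ is trivial on $K(z)^{\alg}$, we get $R=0$.

It follows that $\tau=d(z-b)/(z'+(d-1)\kappa)$ satisfies $\tau'=1$, and that $(z-b-\kappa\tau)/\tau^d$ is a constant. Hence $z^{(n)}=0$ and $f(z)z'+g(z)=0$. This contradicts the independence of $z$ and $z'$.

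\smallskip
\emph{Step 3. The function $(z-b)f$ is exact.}

We now know that $r=d$ is even. If $d\ge4$, then \eqref{res} with $a=0$ and Step 1 give $\T\subseteq(p-b)^\perp$.

If $d=2$, write $p=b'+\bar A(s-\bar\sigma)^2$. The space $\T$ is spanned by $p'$ and $sp'$, which vanish at $\bar\sigma$, so $\T\subseteq(p-b')^\perp$. Then \eqref{res} with $a=0$ gives $b'=b$.

In both cases, Lemma \ref{key} and \eqref{res} show that $\Res_a(z-b)f=0$ for every $a\in\C$.

\smallskip
\emph{Step 4. If $g$ is regular at $0$, then $(z-b)g$ is constant.}

We first show that $v(Q(z-b))\ge0$. For $d=2$ this follows from \eqref{Bzero} and \eqref{PQ}.

For $d\ge4$ and each root $\alpha$ of $p$, we have
\[\gen{\fp-b,\Xi_\alpha}=\Res_\alpha\big[(\fp-b)f(\fp)\fp'\big]=0,\]
because the polar part of $(z-b)f$ at $0$ is exact. By Step 1, the square matrix $(\Xi_{\alpha,i})_{i\in S}$ has invertible reduction. Lemma \ref{key} therefore gives $\partial_i\gen{\fp-b,\fp-b}\equiv0$ for all $i\in S$. If $e=v(Q(z-b))$ were negative, \eqref{PQ} would put the leading coefficient of $Q(z-b)$ in $K$. But $E$ kills $L$, so this coefficient is an eigenvector of $\bar E$ with eigenvalue $-e\neq0$, whereas $\bar E$ kills $K$.

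By Lemma \ref{infty}, $\chi=Q(z-b)$ is algebraic over $K(z)$. By \eqref{Q},
\[\partial_K\chi+z'\partial_z\chi=(z-b)\big(f(z)z'+g(z)\big),\]
where $\partial_K$ extends $\delta|_K$ and kills $z$. Since $z'\notin K(z)^{\alg}$, we have $\partial_z\chi=(z-b)f$ and $\partial_K\chi=(z-b)g$. The two derivations commute, so $\partial_z\big((z-b)g\big)=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Theorem A}
If condition (2) of Theorem \ref{main} fails, Proposition \ref{mid} excludes the orders $2,\dots,d$. Proposition \ref{one} then gives (1), with $u=u_*$ if this series is rational and with $u=0$ otherwise.

If (2) holds, let $G$ be a rational antiderivative of $(z-b)f$, and let $z$ be generic over $\C$. By \eqref{Q}, the element $y=Q(z-b)-G(z)$ has $y'\in\C$. So $z$ has order $d$ over the differential field $\C(y)$, and its type is not minimal. This proves Theorem \ref{main}.

If $f$ is not exact, Theorem A is the case $g=0$ of Theorem \ref{main}. If $f$ has a rational antiderivative $F$, then $y=z^{(d)}-F(z)$ is constant, and a generic solution has order $d$ over $\C(y)$. \qed

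\begin{exam}
\emph{The equation $zz^{(n)}=z'+z$ is strongly minimal for every $n\ge2$.} Here $f=1/z$ and $g=1$, so condition (2) fails. By Proposition \ref{one}, it suffices to show that no $u\in\C(z)$ with $u(0)=0$ satisfies $(u\partial_z)^nz=u/z+1$. At a finite pole of $u$, the left side would have a pole of higher order than the right. So $u$ is a polynomial, of degree $m\ge1$. The left side then has degree $n(m-1)+1$, and the right side has degree at most $m-1$.
\end{exam}

\section{Equations of Li\'enard type}\label{lie}

We now drop the hypothesis on $g$. In order two this is not possible.

\begin{exam}\label{counter}
If $zz''=z'-1$, then $y=z''$ satisfies $y'=-y^2$ and $z'=yz+1$. So the generic type is not minimal, although $f=1/z$ is $2$-admissible.
\end{exam}

\begin{thm}\label{allg}
Let $n\ge3$, let $f$ be $n$-admissible, and let $g\in\C(z)$ be arbitrary. Then the generic type of \eqref{eq} is minimal. Moreover, a solution whose order over some differential field is neither $0$ nor $n$ has order one over $\C$.
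\end{thm}

This gives Theorem B(2), whose converse direction was proved above with $g=0$.

\subsection{The vector fields $\xi_\alpha$}\label{fields}
Let $d\geq 2$, and apply Section \ref{exp} with $K=\C$ and $z$ generic. Then $S=\{0,\dots,d\}$, and $P=p$ has algebraically independent coefficients. We identify a polynomial $W=\sum W_is^i$ with the derivation $\sum W_i\partial_i$. It acts on a root $\beta$ of $p$ by $W\cdot\beta=-W(\beta)/p'(\beta)$. Let $\mathcal E=\sum c_i\partial_i$ be the derivation corresponding to $p$.

\begin{lem}\label{brackets}
Let $\alpha\ne\beta$ range over the roots of $p$.
\begin{enumerate}
\item The $\xi_\alpha$ are linearly independent, and $\xi_\alpha\cdot\beta\ne0$.
\item The bracket $[\mathcal E,\xi_\alpha]$ is not a multiple of $\mathcal E$.
\item The brackets $[\xi_\alpha,\xi_\beta]$ span a space of dimension at least $d$ if $d$ is odd, and at least $d-1$ if $d$ is even.
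\end{enumerate}
\end{lem}

\begin{proof}
We have $\xi_\alpha=\sum_j\gamma_j\Res_\alpha\big[(s-t)^dp'/p^{j+1}\big]$. Under scalar multiplication of $p$, which fixes the roots, the $j$-th term is homogeneous of degree $-j$. The top term is $\gamma_0\eta_\alpha$, where $\eta_\alpha=(s-\alpha)^d$. Each assertion says that some determinant is nonzero, so it suffices to check it for the $\eta_\alpha$.

Then (1) is clear, and (2) follows from $[\mathcal E,\eta_\alpha]=-\eta_\alpha$ and $d\ge2$. For (3), the $d$ polynomials $e_\alpha=(s-\alpha)^{d-1}/p'(\alpha)$ are linearly independent, and
\[[\eta_\alpha,\eta_\beta]=d(\beta-\alpha)^d\big(e_\beta-(-1)^de_\alpha\big).\]
The differences $e_\beta-e_\alpha$ span a space of dimension $d-1$. For $d\ge3$, the sums $e_\beta+e_\alpha$ span one of dimension $d$.
\end{proof}

\subsection{Proof of Theorem \ref{allg}}
By Proposition \ref{mid}, the only possible orders over any field are $0$, $1$ and $n$. So the second assertion follows from the first.

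Suppose that the generic type is not minimal. Fact \ref{factor} gives a differential subfield $M\subset\C\gen z^{\alg}$, over which $z$ has order $n-\trdeg_\C M$. Hence $\trdeg_\C M=d$.

The derivations of $\LL$ over $M(\lambda,t)$ form a line. Choose a generator $Y=\sum Y_i\partial_i$ with all $Y_i$ integral and some $Y_j$ equal to $1$. Since $M(\lambda,t)$ is stable under $\Delta$, the bracket $[\Delta,Y]$ is a multiple of $Y$. Put $Z=[h\zeta,Y]$. By \eqref{Delta}, and by comparison of the $j$-th components,
\[\partial_tY=\varepsilon(Z_jY-Z).\]
So $\bar Y$ has coefficients in $k_0$. Taking the residue of the coefficient of $\lambda^d$ at a root $\alpha$ of $p$ gives
\begin{equation}\label{invline}
[\xi_\alpha,\bar Y]\in k_0\bar Y.
\end{equation}

\smallskip
\emph{Claim. If $\bar Y\cdot\alpha\ne0$ for a root $\alpha$ of $p$, then $\bar Y$ is proportional to $\xi_\alpha$.}

The residue field of $L(\lambda)$ has transcendence degree $n$ over $\C$, so that of $M(\lambda)$ has transcendence degree at least $d$. Choose integral elements $y=(y_1,\dots,y_d)$ of $M(\lambda)$ with algebraically independent reductions, and put $M_0=\C(\bar y)^{\alg}\subset k$. Then $\bar Y$ kills $M_0$, and $t$ is transcendental over $M_0$. So $\bar Y$ spans the derivations of $k$ over $M_0(t)$. It remains to show that $\xi_\alpha$ kills $\bar y$.

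Call an element of $k_0\Pu{t-\alpha}$ \emph{regular} if it lies in $k_0[[t-\alpha]]$. Every $w\in M_0$ is regular. Indeed, suppose that $w_\nu(t-\alpha)^\nu$ is its first term with $\nu\notin\{0,1,2,\dots\}$. Then the coefficient of $(t-\alpha)^{\nu-1}$ in $\bar Yw=0$ would be $-\nu w_\nu\,\bar Y\cdot\alpha\ne0$.

Taylor expansion in $y-\bar y$ defines a valuation preserving embedding of $M_0\Pu\lambda$ in $k\Pu\lambda$, which fixes $\lambda$ and sends $\bar y$ to $y$. Its image is algebraically closed, so it contains $M(\lambda)$, and in particular $\Delta y$. Thus
\[\partial_ty+\varepsilon h\,\zeta y=\sum_{e\ge0}\lambda^e\sum_{m}\frac{\partial^m\Phi_e}{m!}\,(y-\bar y)^m\]
for some $\Phi_e\in M_0^d$. Here $m$ is a multi-index, and $\partial^m$ denotes partial derivatives with respect to $\bar y$.

Write $y=\sum_e\lambda^ey_{[e]}$, and let $J=\partial\Phi_0/\partial\bar y$. Then $\partial_t\bar y=\Phi_0$, and
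\begin{align*}
(\partial_t-J)\,y_{[e]}&=N_e\qquad(0<e<d),\\
(\partial_t-J)\,y_{[d]}&=N_d-\frac1{d!}f(p(t))p'(t)\,\zeta\bar y,
\end{align*}
where $N_e$ is a polynomial over $M_0$ in the $y_{[e']}$ with $0<e'<e$.

Since $J$ is regular, there is $U\in GL_d(k_0[[t-\alpha]])$ with $\partial_tU=JU$. Multiplying by $U^{-1}$ shows inductively that $y_{[e]}$ is regular for $e<d$. So $N_d$ is regular, and the last equation gives
\[\Res_\alpha\Big[f(p(t))p'(t)\sum_i\ell_i(t)\,U^{-1}\partial_i\bar y\Big]=0.\]
Differentiating $\partial_t\bar y=\Phi_0$ gives $(\partial_t-J)\partial_i\bar y=0$, so the vectors $U^{-1}\partial_i\bar y$ do not depend on $t$. The residue is therefore $U^{-1}(\xi_\alpha\cdot\bar y)$, and the claim follows.

\smallskip
Suppose that $\bar Y\cdot\alpha\ne0$ for some root $\alpha$, and let $\beta$ be another root. By the claim and Lemma \ref{brackets}(1), $\bar Y\cdot\beta\ne0$. Then $\bar Y$ is proportional to both $\xi_\alpha$ and $\xi_\beta$, which is impossible. So $\bar Y$ kills every root of $p$, and is a multiple of $\mathcal E$. Now \eqref{invline} contradicts Lemma \ref{brackets}(2). \qed

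\section{Algebraic relations between solutions}\label{rel}

In this section $g=0$, $f$ is $n$-admissible, and $z$ is a nonconstant solution. By Theorem A, $z$ is generic over $\C$. Put $N=\C\gen z^{\alg}$.

\subsection{Invariant forms}
The following forms in $\Omega^1_{N/\C}$ are closed and vanish on $\delta$:
\[\theta_1=\dd z^{(d)}-f(z)\,\dd z,\qquad\theta_2=\dd Q(z)-zf(z)\,\dd z\quad(d\text{ even}).\]
For odd $d$ we put $\theta_2=0$.

\begin{prop}\label{forms}
Every closed form $\omega\in\Omega^1_{N/\C}$ with $\omega(\delta)=0$ is a $\C$-linear combination of $\theta_1$ and $\theta_2$.
\end{prop}

\begin{proof}
If $d=1$, then $\omega=\phi\,\theta_1$ with $\phi\in N$, and closedness gives $\delta\phi=0$. Then $\phi\in\C$, since otherwise $z$ would have order one over $\C(\phi)$.

Let $d\ge2$ and $\omega\neq0$, and use the setting of Section \ref{fields}. Regard $\omega$ as a form on $\LL$ over $\C(\lambda)$, and write $\omega=\sum\omega_i\,\dd c_i+\omega_t\,\dd t$. From $\omega(\Delta)=0$ we get $\omega_t=-\varepsilon h\sum_j\ell_j\omega_j$. As $\omega$ is closed,
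\[\partial_t\omega_i=-\varepsilon\,\partial_i\Big(h\sum_j\ell_j\omega_j\Big).\]
Let $e=\min_iv(\omega_i)$, and let $\omega^0=\sum\omega_i^0\,\dd c_i$ be the reduction of $\lambda^{-e}\omega$. It is closed, and its coefficients lie in $k_0$.

Let $\alpha$ be a root of $p-a$, for any $a\in\C$. Take the residue at $\alpha$ of the coefficient of $\lambda^{e+d}$ in the last display. By (P2) we get $\partial_i\big(\omega^0(\xi_\alpha)\big)=0$ for all $i$, so $\omega^0(\xi_\alpha)\in\C$. Since $\omega^0$ is closed, it vanishes on all brackets $[\xi_\alpha,\xi_\beta]$.

By \eqref{res}, the same is true of $\dd c_d$ and, for even $d$, of $\frac12\dd\gen{p,p}$. These two forms are independent. By Lemma \ref{brackets}(3),
\[\omega^0=h_1\,\dd c_d+\tfrac12h_2\,\dd\gen{p,p},\]
with $h_1,h_2\in k_0$, and $h_2=0$ if $d$ is odd. By \eqref{res},
\[h_1\Res_af+h_2\Res_a(zf)\in\C\qquad\text{for all }a\in\C.\]
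For even $d$, admissibility says exactly that the vectors $(\Res_af,\Res_a(zf))$ span $\C^2$. So $h_1,h_2\in\C$ in both cases.

Because $E$ kills $N$ and $[E,\partial_i]=-i\partial_i$, we have $E\omega_i=-i\omega_i$. Hence $\bar E\omega^0_i=(-i-e)\omega^0_i$. On the other hand $c_d$ and $\gen{p,p}$ have weight $d$ for $\bar E=\sum ic_i\partial_i$, so $\bar E\omega^0_i=(d-i)\omega^0_i$. Thus $e=-d$, for every nonzero form as in the statement.

Finally, $\varepsilon\theta_1$ and $\varepsilon\theta_2$ reduce to $\dd c_d$ and $\frac12\dd\gen{p,p}$. Subtracting a suitable $\C$-linear combination of $\theta_1$ and $\theta_2$ from $\omega$ raises its valuation above $-d$. The difference must therefore be zero.
\end{proof}

\subsection{Proof of Theorem C}
Suppose that the elements in the statement are dependent. By Theorem A and Fact \ref{triv}, two of the solutions, say $z=z_i$ and $w=z_j$, generate the same algebraically closed differential field $N$. In particular $n_i=n_j=n$.

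Apply Proposition \ref{forms} to the form $\dd w^{(d)}-f_j(w)\,\dd w$. We get
\[f_j(w)\,\dd w=(h_1+h_2z)f_i(z)\,\dd z+\dd y\]
for some $h_1,h_2\in\C$ and $y\in N$. If $z$ and $w$ were algebraically independent, we could extend them to a transcendence basis of $N$ and obtain $\partial y/\partial w=f_j(w)$. This is impossible, as one sees by expanding $y$ in a Puiseux series in $w$ at a point where $f_j$ has a nonzero residue. So $w=\varphi(z)$ for a nonconstant algebraic function $\varphi$.

Now write $w^{(n)}=f_j(w)w'$ as a polynomial identity in the independent elements $z',\dots,z^{(d)}$ over $\C(z)^{\alg}$, replacing $z^{(n)}$ by $f_i(z)z'$. On the left, the coefficient of $z'z^{(d)}$ is $n\varphi''$ if $d\ge2$, and $\varphi''$ if $d=1$. On the right it is $0$. Hence $w=az+b$, and comparing the two equations gives $f_j(az+b)=f_i(z)$. \qed

\begin{cor}
The nonconstant solutions of $z^{(n)}=f(z)z'$ that are algebraic over $\C\gen z$ are exactly the images of $z$ under the affine maps preserving $f$. In particular, for even $n$, distinct nonconstant solutions of $zz^{(n)}=z'$ and their first $n-1$ derivatives are algebraically independent over $\C$.
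\end{cor}

\begin{proof}
Affine maps preserving $f$ send solutions to solutions, and Theorem C gives the converse. The only affine map preserving $1/z$ is the identity.
\end{proof}

\section{Observations about the remaining cases}\label{obs}

The first integral \eqref{Q} also affects a neighbouring equation. The set $zz'''=z''$, $z''\ne0$, is cited as strongly minimal at the beginning of \cite[Section 3]{FJMN}. As printed it is not, because $zz''-\frac12z'^2-z'$ is constant on it. This does not affect the results of that paper.

For $g=0$, Theorems A and C are complete. For $g\ne0$ we do not treat exact $f$, so polynomial equations such as van der Pol's lie outside our results. Nor do we classify the cases in which $g$ has a pole at every point where $f$ has a nonzero residue, if $n=2$ or if $f$ is not $n$-admissible. In the setting of Theorem \ref{allg}, only the following question stands between minimality of the generic type and strong minimality on a Zariski open set.

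\begin{ques}
Let $n\ge3$ and let $f$ be $n$-admissible. Does \eqref{eq} have only finitely many invariant algebraic curves, for every $g\in\C(z)$?
\end{ques}

By Proposition \ref{one}, there is at most one when $g$ is regular at a point where $f$ has a nonzero residue, apart from the line of constant solutions when $g=0$.

\end{document}
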